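\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{Slod}{Slodkowski's $\lambda$-lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\HOV}{{\mathrm{HOV}}}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\sm}{\setminus}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{$\lambda$-Lemma for families of singular curves\\
and the critical loci of complex H\'enon horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
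\maketitle

\begin{abstract}
We give a $\lambda$-lemma for families of planar curves that are not assumed to be nonsingular. With its help we show that the critical loci of quadratic H\'enon maps are nonsingular and quasiconformally equivalent throughout the Hubbard--Oberste-Vorth region $|c|>2(1+|a|)^2$. The constant $2$ is optimal. In fact, the hyperbolic component of this region contains horseshoes whose critical locus has a node.
\end{abstract}

\section{Introduction}

A {\it holomorphic motion} of a subset of the Riemann sphere over the disk extends to a motion of the whole sphere by quasiconformal maps. This is the {\it $\la$-lemma} of \cite{MSS,L}, in the final form given to it in \cite{Sl}. It is the usual way to prove that a dynamically defined set keeps its quasiconformal type under perturbation. Firsova and Lyubich \cite{FL} brought the method to $\C^2$. They showed that in a holomorphic family of bordered Riemann surfaces forming a smooth fibration, a holomorphic motion of the boundary by diffeomorphisms extends to the fibers.

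Their main result is an application to the {\it critical locus} $\CC$ of the H\'enon map
$$
   f:(x,y)\mapsto (x^2+c-ay,\,x),\qquad a\ne0,
$$
that is, the curve along which the foliations of the forward and backward escape loci are tangent. For $c$ outside the Mandelbrot set and $a$ sufficiently small, Firsova \cite{F} had found a topological model of $\CC$, conjectured by Hubbard. It is proved in \cite{FL} that these critical loci form one quasiconformal class. Later Firsova, Radu and Tanase \cite{FRT} established the topological model in the region $|c|>18.75\,(1+|a|)^2$. They expected it to hold in the whole {\it Hubbard--Oberste-Vorth region}
$$
   \HOV=\{(a,c)\in\C^*\times\C:\ |c|>2(1+|a|)^2\}.
$$

In this paper we confirm this expectation, and we prove that the critical loci over $\HOV$ locally move holomorphically. Hence they are all quasiconformally equivalent (Theorem \ref{thm:hov}). The tool is a $\la$-lemma for planar curves in which nonsingularity of the fibers is a conclusion rather than a hypothesis. Because of this, we only need to locate $\CC$, and we never estimate the derivatives of its defining function.

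All maps in $\HOV$ are hyperbolic horseshoes, so one would like to have the same result on the entire hyperbolic component.\footnote{Quasiconformal invariance of $\CC$ on hyperbolic components is stated as a conjecture in a commented-out passage of the arXiv source file of \cite{FL}.} We show that this is false. The component contains parameters at which $\CC$ has a node (Theorem \ref{thm:node}). They accumulate at $(a,c)=(0,-2)$, so the constant $2$ cannot be lowered either.

\section{Background}

\subsection{Notations}
We write $\De_r=\{|z|<r\}$, $\De=\De_1$ and $\hat\C=\C\cup\{\infty\}$. For $\mu\in\De$ we put $K(\mu)=(1+|\mu|)/(1-|\mu|)$.

\subsection{$\la$-lemma}
By a {\it holomorphic motion} over $\De$ of a subset $A$ of a complex manifold $W$ we mean a family of injections $h_\mu:A\to W$, $\mu\in\De$, such that $h_0=\mathrm{id}$ and $\mu\mapsto h_\mu(z)$ is holomorphic for each $z\in A$.

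\begin{Slod}[\cite{Sl}; for the bound see \cite{BR}]
A holomorphic motion over $\De$ of a subset of $\hat\C$ is the restriction of a holomorphic motion $h_\mu$ of $\hat\C$. Each $h_\mu$ is a $K(\mu)$-quasiconformal homeomorphism of $\hat\C$.
\end{Slod}

\subsection{Elements of the theory of complex curves}\label{sec:curves}
For a compact complex curve $Z$, let $\chi(Z)=\dim H^0(Z,\mathcal O)-\dim H^1(Z,\mathcal O)$. We will use three standard facts.
\begin{enumerate}
\item[(i)] Let $\mathcal Z\to B$ be a proper holomorphic map to a connected manifold. Suppose that it is locally the projection of a hypersurface $\{F=0\}\subset B\times\C^2$, where no germ of $F(b,\cdot)$ is zero. Then the map is flat, and $\chi$ takes the same value on all the fibers $\{F(b,\cdot)=0\}$ (Grauert; see \cite[Ch.~III]{BaS}).
\item[(ii)] If $Z$ is reduced and irreducible, then $\chi(Z)=1-g-\delta$. Here $g$ is the genus of the normalization, and $\delta\ge0$ vanishes only for nonsingular $Z$. Two spheres crossing transversally at one point have $\chi=1$.
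\item[(iii)] A proper holomorphic submersion with all fibers isomorphic to $\hat\C$ is locally trivial \cite{FG}. So it is trivial if it has three disjoint holomorphic sections.
\end{enumerate}

\section{$\la$-Lemma for families of singular curves}

Let $B$ be a connected complex manifold, $W$ a complex surface, and $F$ a holomorphic function on an open subset of $B\times W$. Let $S\subset\{F=0\}$ be a set whose projection to $B$ is proper, and denote its fibers by $S_b$. We assume that the germ of $F(b,\cdot)$ is nonzero at each point of $S_b$.

\begin{definition}
We call $S$ a {\it bordered family} if there are disjoint sets $\Gamma^1,\dots,\Gamma^l\subset S$, $l\ge1$, with the following properties.
\begin{enumerate}
\item The set $S\sm\bigcup\Gamma^j$ is open in $\{F=0\}$.
\item Along $\Gamma^j$, the differential of $F$ in the direction of $W$ does not vanish.
\item There is a holomorphic function $\zeta_j$ such that $(b,\zeta_j)$ maps a neighborhood of $\Gamma^j$ in $\{F=0\}$ biholomorphically onto a neighborhood of $B\times\di\De$ in $B\times \C$. In this neighborhood, $\Gamma^j=\{|\zeta_j|=1\}$ and $S=\{|\zeta_j|\le1\}$.
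\end{enumerate}
\end{definition}

Attach a {\it cap} $B\times(\hat\C\sm\De)$ along each $\Gamma^j$ by means of $(b,\zeta_j)$. We obtain a proper family of compact curves $\hat S_b$, which may be singular or reducible.

\begin{theorem}\label{thm:lambda}
Let $S$ be a bordered family such that $\chi(\hat S_b)=1$ for at least one $b\in B$. Let $\varphi:\De\to B$ be a holomorphic map such that all the curves $\hat S_{\varphi(\mu)}$ are irreducible. Then
\begin{enumerate}
\item every $S_{\varphi(\mu)}$ is nonsingular, and it is a sphere with $l$ holes;
\item there is a holomorphic motion by homeomorphisms $h_\mu:S_{\varphi(0)}\to S_{\varphi(\mu)}$ that preserve each $\Gamma^j$ and the function $\zeta_j$ on it, and are $K(\mu)$-quasiconformal in the interior.
\end{enumerate}
If a point $w\in W$ is interior to all the $S_{\varphi(\mu)}$, we can require that $h_\mu(w)=w$.
\end{theorem}

\begin{proof}
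By fact (i) of \S\ref{sec:curves}, $\chi(\hat S_b)=1$ for all $b$. The curve $\hat S_{\varphi(\mu)}$ is irreducible, is reduced along the caps, and is locally given by one equation in a surface. Hence it is reduced everywhere. By (ii) it is a nonsingular sphere, which proves the first assertion.

These spheres form a proper holomorphic submersion over $\De$. Three points of a cap give three disjoint sections, so by (iii) the family is isomorphic to $\De\times\hat\C$. In this trivialization, the points of the closed caps with fixed coordinates $\zeta_j$, together with $w$, form a holomorphic motion in $\hat\C$. Extend it by Slodkowski's $\la$-lemma. The extension takes caps onto caps, and hence takes $S_{\varphi(0)}$ onto $S_{\varphi(\mu)}$.
\end{proof}

\section{Application to dynamics}

\subsection{Background on H\'enon maps}
Let $f_\la$ be the H\'enon map with parameter $\la=(a,c)$. We identify a point of $\C^2$ with its orbit $x=(x_n)_{n\in\Z}$, where $f_\la(x_n,x_{n-1})=(x_{n+1},x_n)$. Thus each $x_n$ is a polynomial on $\C^2$, and
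$$
   x_n^2+c=x_{n+1}+ax_{n-1}.
$$
The {\it escape loci} $U^\pm_\la$ consist of the points with $x_n\to\infty$ as $n\to\pm\infty$. The {\it Julia set} $J_\la=\di U^+_\la\cap\di U^-_\la$ is contained in the compact set of bounded orbits. The Green's functions $G^\pm_\la$ are pluriharmonic on $U_\la^\pm$, and the holomorphic forms $\di G^\pm_\la$ have no zeros there \cite{HO}. These forms define the foliations $\FF^\pm_\la$. Up to constant factors,
\begin{equation}\label{eq:green}
   \di G^\pm_\la=\lim_{n\to+\infty}2^{-n}\,\frac{dx_{\pm n}}{x_{\pm n}}.
\end{equation}

The map $f_\la$ is {\it hyperbolic} if $J_\la$ is a hyperbolic set. For $\la\in\HOV$, the map is hyperbolic and $f_\la|J_\la$ is conjugate to the full $2$-shift \cite{O}, \cite[\S7.4]{MNTU}. The region $\HOV$ is connected. We let $\HH$ be the component of the set of hyperbolic parameters that contains it. By structural stability, all maps in $\HH$ are horseshoes.

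\subsection{Critical Locus}

\begin{definition}
The {\it critical locus} $\CC_\la$ is the zero set of $\di G^+_\la\wedge\di G^-_\la$ in $U^+_\la\cap U^-_\la$.
\end{definition}

It is an invariant analytic curve \cite{BS}. For small perturbations of hyperbolic polynomials with connected Julia set, it was described by Lyubich and Robertson \cite{LR}. In the setting of \cite{F,FRT} it has the following {\it standard model}. Take one sphere for each $n\in\Z$, and remove from it a point and two Cantor sets. For every $k\ge1$, join the $n$-th sphere to the $(n+k)$-th by $2^{k-1}$ handles. On each sphere, the feet of the handles going forward are arranged along the binary tree of one Cantor set, and the feet of those going backward along the tree of the other. The map acts by shifting $n$.

Here are our main results.

\begin{theorem}\label{thm:hov}
For every $\la\in\HOV$, the critical locus $\CC_\la$ is a nonsingular connected Riemann surface described by the standard model. Each $\la_0\in\HOV$ is the center of a ball $\BB\subset\HOV$ with the following property. Over any holomorphic disk $\la:(\De,0)\to(\BB,\la_0)$ there is a holomorphic motion by $K(\mu)$-quasiconformal homeomorphisms
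$$
   h_\mu:\CC_{\la_0}\to\CC_{\la(\mu)},\qquad h_\mu\circ f_{\la_0}=f_{\la(\mu)}\circ h_\mu .
$$
In particular, any two critical loci over $\HOV$ are related by a quasiconformal homeomorphism that conjugates the dynamics.
\end{theorem}

Since $\HOV$ meets the perturbative region of \cite{FL}, the two regions give the same quasiconformal class.

\begin{theorem}\label{thm:node}
There are parameters $\la_k=(a_k,c_k)$ with
$$
   a_k=i\,4^{-k},\qquad c_k=-2+\Big(\frac{3\pi^2}{2}+\frac i8+o(1)\Big)4^{-k},
$$
such that for all large $k$ we have $\la_k\in\HH$ and $\CC_{\la_k}$ has an ordinary double point.
\end{theorem}

A curve with a node is not a topological surface. So even the topological type of the critical locus varies in $\HH$. Moreover, $|c_k|/(1+|a_k|)^2\to2$, so Theorem \ref{thm:hov} fails if the constant $2$ is replaced by any smaller one.

We do not know whether all the nonsingular critical loci over $\HH$ are quasiconformally equivalent. We also do not address the description of the boundary of $\CC_\la$ given in \cite[Theorem C]{FRT}.

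\subsection{Equation of the critical locus}
After a change of scale $x_n\mapsto x_n/L$, the recurrence becomes
\begin{equation}\label{eq:rec}
   x_n^2+\gamma=\alpha x_{n+1}+\beta x_{n-1},\qquad (\alpha,\beta,\gamma)=(1/L,\ a/L,\ c/L^2).
\end{equation}
Tangent vectors are the solutions of $\alpha v_{n+1}+\beta v_{n-1}=2x_nv_n$. For $q=\alpha\beta$, the substitution $v_n=(\sqrt q/\alpha)^nw_n$ turns this into
\begin{equation}\label{eq:jac}
   \sqrt q\,(w_{n+1}+w_{n-1})=2x_nw_n .
\end{equation}
We will treat $q$ in (\ref{eq:jac}) as a {\it free parameter}, independent of the map.

Let $i\le j$ and $d>0$. Consider an open subset of $U^+_\la\cap U^-_\la$ on which $|x_n|\ge d$ for all $n\notin[i,j]$. For $|q|<d^2$, put
$$
 m^+=\cfrac{q}{2x_{j+1}-\cfrac{q}{2x_{j+2}-\cdots}}\ ,\qquad
 m^-=\cfrac{q}{2x_{i-1}-\cfrac{q}{2x_{i-2}-\cdots}}\ .
$$
The maps $m\mapsto q/(2x_n-m)$ send $\overline{\De}_d$ into itself, with derivative at most $|q|/d^2<1$ in modulus. Hence the fractions converge to holomorphic functions, and
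\begin{equation}\label{eq:m}
   |m^+|\le |q|/|x_{j+1}|,\qquad |m^-|\le|q|/|x_{i-1}|.
\end{equation}
Take the tridiagonal matrix with diagonal $2x_i,\dots,2x_j$ and off-diagonal entries $-\sqrt q$. Subtract $m^-$ from its first diagonal entry and $m^+$ from its last one. Let $F_{i,j}(x,q)$ be the determinant of the result. It is holomorphic in $x$, $q$ and $\la$, and $F_{i,j}(x,0)=\prod_{n=i}^j2x_n$.

\begin{lemma}\label{lem:eq}
If $q\neq0$ and $F_{i,j}(x,q)=0$, then (\ref{eq:jac}) has a nonzero solution that tends to $0$ as $n\to\pm\infty$. On the open set above, $\CC_\la=\{F_{i,j}(x,\alpha\beta)=0\}$.
\end{lemma}

\begin{proof}
For $n\ge j$, let $m_n^+$ be the tail of the fraction that starts with $x_{n+1}$. The rule $w_j^+=1$, $\sqrt q\,w^+_{n+1}=m^+_nw^+_n$ solves (\ref{eq:jac}) for $n>j$, and we extend $w^+$ to a solution on $\Z$. By (\ref{eq:m}), $w^+_{n+1}/w_n^+\to0$ as $n\to+\infty$. Define $w^-$ in the same way at $-\infty$. Our matrix is singular exactly when $w^+$ and $w^-$ are proportional. For $q=\alpha\beta$, the tangent vectors that correspond to $w^\pm$ satisfy $v^\pm_n\to0$ as $n\to\pm\infty$. By (\ref{eq:green}), they span the tangent lines of $\FF^\pm_\la$.
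\end{proof}

\subsection{Topological description of the critical locus}
Fix $\la_0=(a_0,c_0)\in\HOV$, and take $L>1+|a_0|$ with $|c_0|>2L^2$. Then $|\alpha|+|\beta|<1$ and $|\gamma|>2$ in (\ref{eq:rec}). Choose constants $s,t$ and $R>2$, with $R$ slightly less than $|\gamma|$, so that
\begin{equation}\label{eq:par}
   |\alpha|<s,\quad |\beta|<t,\quad s+t=1,\quad R<|\gamma|<R^2-R .
\end{equation}
Let $\BB\subset\HOV$ be a ball centered at $\la_0$ on which (\ref{eq:par}) holds with the same $L,s,t,R$. Put
$$
   r_n=|x_n|,\quad \si=\sqrt{st}\le\tfrac12,\quad \rho=\tfrac58\si,\quad
   R_+=R-\tfrac25t,\quad R_-=R-\tfrac25s .
$$
Since $R/5>5/16\ge\rho$ and $25/64<2/5$, we have
\begin{equation}\label{eq:two}
   R_+^2-|\gamma|-t\rho>sR+t\big(\tfrac R5-\rho\big)>sR,\qquad \rho^2+sR_+<sR .
\end{equation}
Time reversal interchanges $(\alpha,s,R_+)$ with $(\beta,t,R_-)$. So each statement below has a {\it mirror} version, which we use freely. All our estimates come from the inequality $sr_{n+1}+tr_{n-1}\ge|x_n^2+\gamma|$.

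\begin{lemma}\label{lem:esc}
{\rm(a)} If $r_n\ge\max(R,r_{n-1})$, then $r_n<r_{n+1}<\cdots\to\infty$. Consequently, if $r_i,r_j\le R$, then $r_n<R$ for $i<n<j$.

Assume now that $r_0\le\rho$.

{\rm(b)} If $r_1\ge R_+$, then $r_2>R$ and $r_1<r_2<\cdots\to\infty$.

{\rm(c)} If $r_1\le R_+$, then $R<r_{-1}<r_{-2}<\cdots\to\infty$.

{\rm(d)} If $r_k\le R$ for some $k\ge2$, then $r_1<R_+$ and $\rho<r_n<R$ for $0<n<k$.
\end{lemma}

\begin{proof}
(a) We have $sr_{n+1}>r_n^2-R^2+R-tr_n$, that is,
$$
s(r_{n+1}-r_n)>(r_n-R)(r_n+R-1)\ge0.
$$
Induction gives the first claim. For the second, consider the maximum of $r_n$ on $[i,j]$.

(b) By (\ref{eq:two}), $sr_2\ge R_+^2-|\gamma|-t\rho>sR$. Now apply (a), with $n=1$ if $r_1\ge R$ and with $n=2$ otherwise.

(c) By (\ref{eq:two}), $tr_{-1}\ge|\gamma|-\rho^2-sR_+>tR$. Apply the mirror of (a).

(d) The upper bounds follow from (a) and (b). Suppose that $r_n\le\rho$ with $0<n<k$. Then $r_{n-1}<R_-$. This is clear for $n=1$, and for $n\ge2$ it follows from the mirror of (b), since $r_0\le R$. The mirror of (c) now gives $r_k>R$, a contradiction.
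\end{proof}

The next lemma traps the critical locus. Trapping by strips goes back to \cite{F,FRT}. Here it is essential that the width $\rho$ is small enough for (\ref{eq:two}) to hold.

\begin{lemma}\label{lem:trap}
Let $u_n\ge0$ be a nonzero sequence that tends to $0$ as $n\to\pm\infty$ and satisfies $2r_nu_n\le\si(u_{n+1}+u_{n-1})$ for all $n$. Then $r_n<\rho$ for some $n$ with $u_n>0$. In particular, if $|q|<\si^2$ and $F_{i,j}(x,q)=0$, then $r_n<\rho$ for some $n$.
\end{lemma}

\begin{proof}
We may assume that $u_0=\max u_n=1$ and, by symmetry, that $u_1\ge u_{-1}$. Suppose that $r_0\ge\rho$. The inequality at $n=0$ gives $r_0\le\si$ and $u_1\ge r_0/\si\ge5/8$. The inequality at $n=1$ then gives $r_1\le\si/u_1\le4/5$. Therefore
$$
   tr_{-1}\ge|\gamma|-r_0^2-sr_1>2-st-\tfrac45s=2t+s\big(\tfrac65-t\big)>2t .
$$
The inequality at $n=-1$ yields $u_{-1}\le\si/r_{-1}<1/4$. Returning to $n=0$, we get $2r_0<\frac54\si=2\rho$, a contradiction.

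For the last claim with $q\ne0$, take $u_n=|w_n|$, where $w$ is given by Lemma \ref{lem:eq}. For $q=0$ it is obvious.
\end{proof}

We will use the usual horseshoe coordinates (compare \cite[\S2]{FRT}). The closed disk of radius $R$ about $-\gamma$ omits $0$. Fix a branch of the square root on it, holomorphic in $\la\in\BB$. Let $k\ge1$ and $e=(e_1,\dots,e_{k-1})\in\{\pm\}^{k-1}$. For given $x_0,x_k\in\overline\De_R$, the map
$$
   (x_n)_{0<n<k}\mapsto\Big(e_n\sqrt{\alpha x_{n+1}+\beta x_{n-1}-\gamma}\Big)_{0<n<k}
$$
sends the closed polydisk of radius $R$ into its interior. Hence it contracts the Kobayashi metric and has a unique fixed point, which is holomorphic in $x_0$, $x_k$ and $\la$. The same is true for a slightly larger radius. By Lemma \ref{lem:esc}(a), the set $\{r_0,r_k\le R\}$ is therefore a disjoint union of closed bidisks $V_{k,e}$, and $(x_0,x_k)$ are holomorphic coordinates in a neighborhood of each of them.

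Put $R_1^\pm=R_\pm$, and $R_k^\pm=R$ for $k\ge2$. Define
\begin{align*}
 N_0&=\{r_0\le\rho,\ r_1\ge R_+,\ r_{-1}\ge R_-\},\\
 N'_{k,e}&=V_{k,e}\cap\{r_0\le\rho,\ r_k\le R_k^+,\ r_{k+1}\ge R\},\\
 N''_{k,e}&=V_{k,e}\cap\{r_k\le\rho,\ r_0\le R_k^-,\ r_{-1}\ge R\},\qquad
 N_{k,e}=N'_{k,e}\cup N''_{k,e},\\
 T_{k,e}&=V_{k,e}\cap\{r_0\le\rho,\ r_k=R_k^+\}.
\end{align*}
The sets $N_{k,e}$ play the role of the domains in \cite[Lemma 11.4]{F}. We call $T_{k,e}$, $T_{k+1,(e,+)}$ and $T_{k+1,(e,-)}$ the {\it right} solid tori of $N_{k,e}$. The first is {\it outer} and the other two are {\it inner}. The three {\it left} solid tori are their mirror versions under $n\mapsto k-n$. The solid tori of $N_0$ are $T_{1,\emptyset}$ and its mirror version under $n\mapsto-n$.

We view $N_0$ in $\C\times\hat\C$, with coordinates $(x_0,x_1)$, and add to it the disk $\{r_0\le\rho,\ x_1=\infty\}$. Let $F=F_{0,0}$ on $N_0$, and $F=F_{0,k}$ on $N_{k,e}$.

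\begin{lemma}\label{lem:fam}
Let $N$ be $N_0$ or $N_{k,e}$. The sets $N\cap\{F=0\}$ form a bordered family over $B=\BB\times\De_{\si^2}\ni(\la,q)$, with one boundary circle in each solid torus of $N$. For $q=0$, the capped curve has $\chi=1$.
\end{lemma}

\begin{proof}
Let $N=N_{k,e}$. Lemma \ref{lem:esc} gives the following.
\begin{itemize}
\item On $N$ we have $r_n>\rho$ for $n\ne0,k$, and $r_{-1},r_{k+1}\ge R$. The sequence $r_n$ increases to infinity on both sides of $[0,k]$. So $F$ is defined near $N$, with $d=1$.
\item The set $V_{k,e}\cap\{r_0,r_k\le\rho\}$ lies in $N'_{k,e}\cap N''_{k,e}$, and $r_{-1},r_{k+1}>R$ on it.
\item The right tori are pairwise disjoint and do not meet $N''_{k,e}$. Their union is the part of $N'_{k,e}$ where $r_k=R_k^+$ or $r_{k+1}=R$. The mirror statement holds for the left tori.
\end{itemize}
Hence a point of $\di N$ outside the six tori has $r_0,r_k\ge\rho$. At such a point all $r_n\ge\rho$, so $F\ne0$ by Lemma \ref{lem:trap}.

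A right torus is a union of disks $\{r_0\le\rho,\ x_j=\mathrm{const}\}$, where $j=k$ or $j=k+1$. On the boundary of such a disk all $r_n\ge\rho$, so $F\neq0$ there for every $q\in\De_{\si^2}$. For $q=0$, the function $F$ has exactly one zero in the disk, and it is simple. By the argument principle, the same is true for all $q$. So near the torus, $\{F=0\}$ is the graph of a holomorphic function $x_0=g(\la,q,x_j)$. We take $\zeta=x_k/R_k^+$ on the outer torus and $\zeta=R/x_{k+1}$ on the inner ones. The left tori are treated in the same way.

For fixed $(\la,q)$, the points of $N$ at which the germ of $F$ is zero form a compact set that avoids $\di N$. This set is also open, so it is empty. Thus we have a bordered family.

For $q=0$, the function $F$ is $x_0x_k$ times a unit. The curve consists of the parts of the two coordinate disks of $V_{k,e}$ that lie in $N$. Each part is a disk with two holes, and they cross at the origin. After capping we get two spheres with one node, so $\chi=1$.

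Now let $N=N_0$. By Lemma \ref{lem:esc}(b), the function $F=2x_0-m^+-m^-$ is defined near the finite part of $N_0$. As $x_1\to\infty$ we also have $x_{-1}\to\infty$. So by (\ref{eq:m}), $F$ extends holomorphically to $x_1=\infty$, where it equals $2x_0$. By Lemma \ref{lem:esc}(c), the two tori are disjoint and lie in $N_0$. The rest of $\di N_0$ has $r_0=\rho$, and $F\ne0$ there. The argument above now applies, with $\zeta=R_+/x_1$ and $\zeta=R_-/x_{-1}$. For $q=0$, the curve is the sphere $\{x_0=0\}$ with two holes.
\end{proof}

\begin{lemma}\label{lem:irr}
For $q\ne0$, the capped curves of Lemma \ref{lem:fam} are irreducible.
\end{lemma}

\begin{proof}
Each boundary circle lies in exactly one irreducible component. Each component contains a boundary circle, because $N$ contains no compact curves. Orient the circles so that $\zeta$ has winding number $1$. Suppose that a holomorphic function has no zeros on the bordered curve. Then its winding numbers along the circles of any one component add up to $0$, by the argument principle on the normalization.

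Let $N=N_{k,e}$. The function $x_{k+1}$ has no zeros on $N$, and
$$
\alpha x_{k+1}=x_k^2+\gamma-\beta x_{k-1}.
$$
On the outer right circle $r_k^2>|\gamma|+tr_{k-1}$, by (\ref{eq:par}) and (\ref{eq:two}). So the winding number of $x_{k+1}$ there is $2$. On each inner right circle it is $-1$. On the left circles $r_k\le\rho$ and $r_{k-1}\le R_-$, so $|x_k^2-\beta x_{k-1}|<tR<|\gamma|$, and the winding number is $0$. It follows that the three right circles lie in one component. By symmetry, so do the three left circles.

Let $P_j$ be the minor of the matrix of $F$ on the indices $j,\dots,k$, and put $P_{k+1}=1$. Then $F=P_0$. For $j<k$, the minor $P_j+qP_{j+2}$ is a multiple of $P_{j+1}$. Since $q\ne0$, two consecutive minors cannot vanish together. So $P_1$ has no zeros on $\{F=0\}$.

We claim that $P_1(x,q')\neq0$ on the right tori for all $q'\in\De_{\si^2}$. On these tori $r_n>\rho$ for all $n\ge1$, which settles the case $q'=0$. If $q'\ne0$ and $P_1=0$, then the solution $w^+$ of Lemma \ref{lem:eq} has $w^+_0=0$. Put $u_n=|w^+_n|$ for $n\ge1$ and $u_n=0$ for $n\le0$. This sequence contradicts Lemma \ref{lem:trap}, and the claim is proved.

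Hence along the right circles, $P_1$ has the same winding numbers as $P_1(x,0)=2^kx_1\cdots x_k$. On a torus in $V_{j,e'}$, the coordinates $x_n$ with $0<n<j$ are values of a branch of the square root on a disk that omits $0$, so they do not wind. Thus the winding numbers of $P_1$ are $1$ on the outer circle and $0$ on the inner ones. Their sum is not zero, so the component of the right circles also contains a left circle. It then contains all six circles, and the curve is irreducible.

On $N_0$, the function $x_1/x_{-1}$ is holomorphic and has no zeros; at infinity it equals $-\beta/\alpha$. On the circle $r_1=R_+$ we have $|x_0^2-\alpha x_1|<|\gamma|$, so $x_{-1}$ does not wind. The winding number of $x_1/x_{-1}$ there is $-1$. Hence the component of this circle contains the other circle as well.
\end{proof}

Now set $q=\alpha\beta$, and let $S_0=\CC_\la\cap N_0$ and $S_{k,e}=\CC_\la\cap N_{k,e}$. By Lemmas \ref{lem:eq}, \ref{lem:fam}, \ref{lem:irr} and Theorem \ref{thm:lambda}, these curves are nonsingular. The curve $S_0$ is a sphere with two holes and a puncture at $(x_0,x_1)=(0,\infty)$. Each $S_{k,e}$ is a sphere with six holes. Their images under the maps $f_\la^n$, $n\in\Z$, will be called {\it tiles}.

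\begin{lemma}\label{lem:tiles}
The tiles cover $\CC_\la$, and distinct tiles meet only along common boundary circles. Each boundary circle belongs to exactly two tiles, which fill its two sides in $\CC_\la$.
\end{lemma}

\begin{proof}
Call a time $n$ {\it small} if $r_n\le\rho$. By Lemma \ref{lem:trap}, every $x\in\CC_\la$ has a small time, say $n=0$. If $r_1\ge R_+$ and $r_{-1}\ge R_-$, then $x\in N_0$. If $r_1\le R_+$, let $k\ge1$ be the last time with $r_k\le R$. Then $x\in N'_{k,e}$ for some $e$. The case $r_{-1}\le R_-$ is the mirror of this one, and by Lemma \ref{lem:esc}(c) these two cases exclude each other. So the tiles cover $\CC_\la$.

Each of the sets $N_0$, $N'_{k,e}$, $N''_{k,e}$ prescribes one small time. Consider those of their iterates that prescribe the time $0$. By Lemma \ref{lem:esc}, the point $x$ lies in more than one of them only in the following cases and their mirror versions:
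\begin{itemize}
\item $r_1=R_+$, and $x$ lies in $N_0$ and $N'_{1,\emptyset}$;
\item $r_k=R$ with $k\ge2$, and $x$ lies in $N'_{k,e}$ and $N'_{k-1,e'}$, where $e'$ is $e$ without its last entry.
\end{itemize}
These are the solid tori. Near such a torus $\CC_\la$ is a graph over $x_k$, and the two tiles correspond to the two sides of the circle $r_k=R_k^+$.

Finally, suppose that $x$ has a second small time, say a positive one. By Lemma \ref{lem:esc}, this time is $k$, and there are no other small times. Both small times then lead to the same set $N_{k,e}$ and to no other.
\end{proof}

It follows that $\CC_\la$ is nonsingular. Cut each $S_{k,e}$ along a curve that separates its right circles from its left ones. The curve $S_0$ and the half-tiles whose three circles have small time $0$ are glued along two binary trees. They form a sphere with a point, two Cantor sets and the feet of the handles removed. The $2^{k-1}$ curves $S_{k,e}$ join this sphere to its $k$-th shift. This is the standard model, and in particular $\CC_\la$ is connected.

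\subsection{Proof of Theorem \ref{thm:hov}}
It remains to construct the motion. Let $\la(\mu)$ be a holomorphic disk in $\BB$ with $\la(0)=\la_0$. Apply Theorem \ref{thm:lambda} to each family of Lemma \ref{lem:fam}, with $\varphi(\mu)=(\la(\mu),\alpha\beta)$. In the case of $N_0$, keep the point $(0,\infty)$ fixed. We obtain holomorphic motions of $S_0$ and of all the $S_{k,e}$ over the {\it same} disk, all with dilatation at most $K(\mu)$. As in \cite{FL}, we transport them to the other tiles by the dynamics.

On a circle shared by two tiles, both motions preserve the same function $x_n$, and this function parametrizes the circle. So the two motions agree there. By Lemma \ref{lem:tiles}, the motions fit together into homeomorphisms $h_\mu:\CC_{\la_0}\to\CC_{\la(\mu)}$ that conjugate the dynamics. They are $K(\mu)$-quasiconformal off a locally finite union of analytic circles, and hence everywhere.

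Thus the classes of quasiconformally conjugate critical loci are open in $\HOV$. Since $\HOV$ is connected, there is only one class. \qed

\subsection{Proof of Theorem \ref{thm:node}}
We return to the original scale $L=1$, so that $q=a$. Put
\begin{equation}\label{eq:fam}
   \eps=4^{-k},\qquad a=i\eps,\qquad c=-2+\eps\Big(\frac{3\tau}2+\frac i8\Big),
\end{equation}
where $\tau$ is a new parameter. All limits are taken as $k\to\infty$.

The idea is as follows. A bounded orbit can reach $x_0\approx0$ only from $x_{-1}\approx\pm\sqrt2$. So the critical value splits into two clusters near $c\mp a\sqrt2$; compare the ``herds'' of Koch and Lipa discussed in \cite{IR}. For imaginary $a$, both clusters miss the Julia set, and the map is hyperbolic. The critical locus, however, also contains orbits with $x_{-1}\approx x_0\approx0$. For them $x_1$ lies between the clusters, and it can return to $0$ once more.

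\begin{lemma}\label{lem:cheb}
Consider the orbit with given $x_0$ and with $x_1=c+\eps z$, and let $\theta=\tau+z+ix_0/4$. The following statements hold uniformly for $(\tau,z,x_0)$ in a compact subset of $\C^3$.

{\rm(a)} We have $x_n-2=O(4^{n-k})$ for $2\le n\le k$, and $x_{k+j}\to2\cos(2^{j-1}\sqrt\theta)$ for each $j\in\Z$.

{\rm(b)} If $\theta$ stays in a compact subset of $\C\sm[0,\infty)$, then for large $k$ the orbit lies in $U^+_\la$, and $\inf_{n\ge1}|x_n|$ is bounded below by a positive constant.
\end{lemma}

\begin{proof}
Let $c'=c+2$. The fixed point near $(2,2)$ is $(p,p)$, where $p=2+(2a-c')/3+O(\eps^2)$. Direct computation gives
\begin{align*}
 x_2&=2-3c'-4\eps z-ax_0+O(\eps^2),\\
 x_3&=2-11c'-16\eps z-4ax_0+2a+O(\eps^2)=p-16\eps\theta+O(\eps^2).
\end{align*}
Put $y_n=4^{k-n}(x_n-p)$. Then $y_2=O(1)$, $y_3=-\theta/4+O(\eps)$, and
$$
   y_{n+1}-y_n=4^{n-k-1}y_n^2+O(\eps)\,(|y_n|+|y_{n-1}|).
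$$
Fix a constant $M\ge1+\max(|y_2|,|y_3|)$ and an integer $I$ with $4^{-I}M^2<1/2$. For large $k$, induction shows that $|y_n|\le M$ and
$$
   y_n=-\theta/4+O(4^{n-k}+k\eps),\qquad 3\le n\le k-I .
$$
Consequently $x_{k+j}$ is bounded for each fixed $j$, and the first claim of (a) follows.

Any subsequential limit $(X_j)$ of $(x_{k+j})$ satisfies $X_{j+1}=X_j^2-2$, and $4^{-j}(X_j-2)\to-\theta/4$ as $j\to-\infty$. For $j\ll0$, write $X_j=2\cos\omega_j$ with $\omega_j$ small. Then $\omega_{j+1}^2=4\omega_j^2$, and so $\omega_j^2=4^{j-1}\theta$. This proves (a).

In case (b), $|\Im\sqrt\theta|$ is bounded away from $0$. So the limits in (a) are nonzero and tend to infinity as $j\to+\infty$. From the first time $n\ge2$ with $|x_n|\ge3$, the modulus at least doubles at each step. Together with (a), this proves (b).
\end{proof}

\begin{lemma}\label{lem:hyp}
Let $Q=\{-4\le\Re\tau\le11,\ |\Im\tau|\le1\}$. For large $k$, all the parameters (\ref{eq:fam}) with $\tau\in Q$ belong to $\HH$.
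\end{lemma}

\begin{proof}
Consider a bounded orbit. The number $M=\sup|x_n|$ satisfies $M^2\le|c|+(1+\eps)M$. Hence $M\le2+O(\eps)$, and $x_{n+1}=x_n^2-2+O(\eps)$.

Suppose that $|x_0|^2\le\eps/4$. Then $x_{-1}=\pm\sqrt2+o(1)$, and $x_1=c+\eps z$ with $z=x_0^2/\eps-ix_{-1}$. So $|\Im\theta|\ge\sqrt2-\frac54-o(1)>\frac1{10}$. By Lemma \ref{lem:cheb}(b) the orbit escapes, a contradiction. Therefore $|x_n|^2>\eps/4$ for all $n$. Of any two consecutive terms, one has modulus at least $1/2$. Hence
\begin{equation}\label{eq:prod}
   |x_{n-1}x_n|\ge\sqrt\eps/4 .
\end{equation}

We use a modification of the Chebyshev metric. There is a constant $C>0$ such that $|4-x_{n+1}^2|\le|x_n|^2|4-x_n^2|+C\eps$. Let $H(x)=|4-x^2|+C\eps$. Then
$$
H(x_{n+1})\le(|x_n|^2+C\eps)H(x_n),
$$
as one checks separately for $|x_n|^2\ge2$ and for $|x_n|^2\le2$; in the second case $H(x_n)\ge2$. It follows that for large $k$,
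$$
   2|x_n|\Big(\frac{H(x_n)}{H(x_{n+1})}\Big)^{3/4}\ge\frac{2}{|x_n|^{1/2}}\Big(1+\frac{C\eps}{|x_n|^2}\Big)^{-3/4}\ge\frac43 .
$$
Indeed, the middle term is at least $\sqrt2-o(1)$ when $|x_n|^2\ge\sqrt\eps$. Otherwise it is at least $2\eps^{-1/8}(1+4C)^{-3/4}$.

Let a tangent vector lie in the cone $|v_n|\ge|x_{n-1}v_{n-1}|$. By (\ref{eq:prod}),
$$
   |v_{n+1}|=|2x_nv_n-av_{n-1}|\ge(2-4\sqrt\eps)\,|x_nv_n| .
$$
So these cones are strictly invariant, and on them the norm $|v_n|H(x_n)^{-3/4}$ is expanded by a factor of at least $5/4$. Since the Jacobian is constant and $|a|<1$, the cone criterion shows that the set of bounded orbits is hyperbolic.

Finally, $Q$ is connected. For $\tau=-4$ we have $|c|\ge2+6\eps>2(1+\eps)^2$, so this parameter lies in $\HOV$.
\end{proof}

It remains to find $\tau=\pi^2+o(1)$ for which the critical locus has a node.

\medskip\noindent{\it Rescaling.}
By Lemma \ref{lem:cheb}(a), $x_k$ is a holomorphic function of $(\tau,z,x_0)$ that converges to $2\cos(\frac12\sqrt\theta)$. The limit has a simple zero at $\theta=\pi^2$, with derivative $-1/(2\pi)$. By Hurwitz's theorem and Cauchy's estimates, there are $\tau_k\to\pi^2$ and $\kappa_k,\kappa_k'\to-1/(2\pi)$ such that
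\begin{equation}\label{eq:taylor}
   x_k=\kappa_k(\tau-\tau_k)+\kappa'_kz+O\big(|x_0|+|\tau-\tau_k|^2+|z|^2\big).
\end{equation}
Introduce coordinates $(X,Y,T)\in\De^3$ by
\begin{gather*}
   x_{-1}=\frac i2\,\eps^{1/3}(1+\eps^{1/8}X),\qquad
   x_0=\frac12\,\eps^{2/3}\Big(\frac1{1+\eps^{1/8}X}+\eps^{1/4}Y\Big),\\
   \tau=\tau_k-\frac{3\kappa'_k}{4\kappa_k}\,\eps^{1/3}+\eps^{7/12}\,T .
\end{gather*}
Thus $T$ determines the map, and $(X,Y)$ are local coordinates in $\C^2$. All the estimates below are uniform on $\De^3$. We have
\begin{equation}\label{eq:Y}
   2x_0-\frac a{2x_{-1}}=\eps^{11/12}\,Y
\end{equation}
and
$$
   z=\frac{x_0^2-ax_{-1}}{\eps}=\frac34\eps^{1/3}+\eps^{7/12}\Big(\frac34X^2+\frac12Y+o(1)\Big).
$$
The error term in (\ref{eq:taylor}) is $O(\eps^{2/3})$. Hence
\begin{equation}\label{eq:xk}
   x_k=-\frac{\eps^{7/12}}{2\pi}\Big(T+\frac34X^2+\frac12Y+o(1)\Big).
\end{equation}

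Let us locate the rest of the orbit. By Lemma \ref{lem:cheb}(a), $|x_n|\ge1$ for $0<n<k$, and $x_{k-1}\to\sqrt2$. Since $x_k^2=o(\eps)$, we have $x_{k+1}=c+\eps(-i\sqrt2+o(1))$. So Lemma \ref{lem:cheb}(b) applies to the orbit shifted by $k$, with $\theta\to\pi^2-i\sqrt2$. Therefore the orbit escapes forward, and $|x_n|$ is bounded below by a positive constant for $n>k$. In the past, $|x_{-2}|=|x_{-1}^2+c-x_0|/\eps\ge1/\eps$, and from then on the moduli increase to infinity.

\medskip\noindent{\it The equation.}
We can now apply Lemma \ref{lem:eq} with $d=\eps^{1/3}/4$. It shows that the critical locus is given by $F_{0,k}=0$. By (\ref{eq:m}), $m^+=O(\eps)$ and
$$
m^-=\frac{a}{2x_{-1}+O(\eps^2)}=\frac a{2x_{-1}}+O(\eps).
$$
Let $D_{i,j}$ be the determinant of the tridiagonal matrix with diagonal $2x_i,\dots,2x_j$ and off-diagonal entries $-\sqrt a$. Put $D=D_{1,k-1}$. Then $D$ is the derivative of $x_k$ with respect to $x_1$ at fixed $x_0$. So $\eps D=\di x_k/\di z\to-1/(2\pi)$.

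Expand $F_{0,k}$ along its first and last rows, and use the Desnanot--Jacobi identity $D_{1,k-2}D_{2,k-1}-D\,D_{2,k-2}=a^{k-2}$. We obtain
$$
   \frac{F_{0,k}}{D}=\Big(2x_0-m^--\frac{aD_{2,k-1}}D\Big)\Big(2x_k-m^+-\frac{aD_{1,k-2}}D\Big)-\frac{a^k}{D^2}.
$$
The two quotients in the brackets are finite continued fractions with entries $2x_1,\dots,2x_{k-1}$, of modulus at least $2$. So they are $O(\eps)$.

Multiply the first bracket by $\eps^{-11/12}$ and the second by $-4\pi^3(\eps D)^2\eps^{-7/12}$. Call the results $A_k$ and $E_k$. By (\ref{eq:Y}) and (\ref{eq:xk}), the critical locus is given by $A_kE_k=\eta_k$, where
$$
   A_k\to Y,\qquad E_k\to T+\tfrac34X^2+\tfrac12Y,\qquad \eta_k=-4\pi^3\eps^{1/2}a^k .
$$
Note that the $\eta_k$ are nonzero constants that tend to $0$.

\medskip\noindent{\it The node.}
On a smaller polydisk we can take $A_k$ as a coordinate in place of $Y$. This change preserves $T$ and tends to the identity, so we may assume that $A_k=Y$. Write $E=E_k$. The maps
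$$
   (X,Y,T)\mapsto\big(E_X,\ E+YE_Y,\ YE-\eta_k\big)
$$
converge to
$$
\big(\tfrac32X,\ \ T+\tfrac34X^2+Y,\ \ Y(T+\tfrac34X^2+\tfrac12Y)\big).
$$
The origin is an isolated zero of the limit, so it has positive local degree. Hence for large $k$ our maps have zeros $(X_k,Y_k,T_k)\to0$. Here $Y_k\ne0$, because $\eta_k\neq0$.

Fix $T=T_k$. At $(X_k,Y_k)$, the function $YE-\eta_k$ vanishes together with both of its partial derivatives. Its Hessian determinant there is
$$
   Y\big(E_{XX}(2E_Y+YE_{YY})-YE_{XY}^2\big)=Y_k\big(\tfrac32+o(1)\big)\ne0 .
$$
So the critical locus has an ordinary double point. The corresponding value of $\tau$ tends to $\pi^2$, which is an interior point of $Q$. By Lemma \ref{lem:hyp}, the parameter belongs to $\HH$. \qed

\begin{thebibliography}{MNTU}

\bibitem[BaS]{BaS} C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, {\it Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

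\bibitem[BS]{BS} E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\C^2$. V. Critical points and Lyapunov exponents, {\it J. Geom. Anal.} 8 (1998), 349--383.

\bibitem[BR]{BR} L. Bers and H. Royden, Holomorphic families of injections, {\it Acta Math.} 157 (1986), 259--286.

\bibitem[F]{F} T. Firsova, The critical locus for complex H\'enon maps, {\it Indiana Univ. Math. J.} 61 (2012), 1603--1641.

\bibitem[FL]{FL} T. Firsova and M. Lyubich, $\la$-Lemma for families of Riemann surfaces and the critical loci of complex H\'enon maps, {\it Conform. Geom. Dyn.} 21 (2017), 111--125; arXiv:1404.3910.

\bibitem[FRT]{FRT} T. Firsova, R. Radu and R. Tanase, Critical locus for H\'enon maps in an HOV region, arXiv:2211.12430.

\bibitem[FG]{FG} W. Fischer and H. Grauert, Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten, {\it Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II} (1965), 89--94.

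\bibitem[HO]{HO} J. H. Hubbard and R. W. Oberste-Vorth, H\'enon mappings in the complex domain. I. The global topology of dynamical space, {\it Publ. Math. IH\'ES} 79 (1994), 5--46.

\bibitem[IR]{IR} Y. Ishii and T. Richards, Pseudo-monodromy and the Mandelbrot set, arXiv:2405.02204.

\bibitem[L]{L} M. Lyubich, Some typical properties of the dynamics of rational maps, {\it Russian Math. Surveys} 38 (1983), 154--155.

\bibitem[LR]{LR} M. Lyubich and J. Robertson, The critical locus and rigidity of foliations of complex H\'enon maps, arXiv:2101.12148.

\bibitem[MSS]{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, On the dynamics of rational maps, {\it Ann. Sci. \'Ecole Norm. Sup.} 16 (1983), 193--217.

\bibitem[MNTU]{MNTU} S. Morosawa, Y. Nishimura, M. Taniguchi and T. Ueda, {\it Holomorphic dynamics}, Cambridge University Press, 2000.

\bibitem[O]{O} R. W. Oberste-Vorth, Complex horseshoes and the dynamics of mappings of two complex variables, thesis, Cornell University, 1987; arXiv:math/0507073.

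\bibitem[Sl]{Sl} Z. Slodkowski, Holomorphic motions and polynomial hulls, {\it Proc. Amer. Math. Soc.} 111 (1991), 347--355.

\end{thebibliography}

\end{document}
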